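\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\f}{\varphi}

\begin{document}

\title[The Dynamical Support Problem]
{Orbit Lengths Modulo Primes and the Dynamical Support Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
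Let $f$ be a rational function of degree at least~$2$ and let $a$ be a
point of positive canonical height. For each prime~$\gp$, count the
points in the orbit of~$a$ modulo~$\gp$. We prove that these numbers,
known for all but finitely many~$\gp$, determine the pair $(f,a)$ up to
conjugacy, and that for maps of equal degree an inequality between them
always comes from a semiconjugacy. We also determine when the primes
dividing $f^n(a)-\alpha$ divide $g^n(b)-\beta$ for all large~$n$,
provided that $\deg g\le\deg f$. The results are unconditional over
function fields of curves in characteristic~$0$. Over number fields we
assume the $abc$ inequality with an arbitrarily large exponent.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{support} of a nonzero integer is the set of primes that divide
it. Erd\H{o}s asked whether two integers $u,v\ge2$ must be equal if
$u^n-1$ and $v^n-1$ have the same support for every $n\ge1$.
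Corrales-Rodrig\'a\~nez and Schoof~\cite{CS} proved that they must. The
order of~$u$ modulo~$p$ is the length of the orbit of~$1$ under the map
$z\mapsto uz$, so their theorem says that this map can be recovered from
its orbit lengths modulo primes.

The subject of this paper is the same problem for maps of degree at
least~$2$. Over number fields we need the \emph{weak $abc$ conjecture}
(Conjecture~\ref{conj:abc}), in which the usual exponent $1+\epsilon$ is
replaced by any constant depending on the field. Here is the simplest
case of what we prove.

\begin{theorem}
\label{thm:overZ}
Assume the weak $abc$ conjecture for number fields. Let $f,g\in\ZZ[z]$
have degree at least~$2$, and let $a,b\in\ZZ$ have infinite orbits
under~$f$ and~$g$, respectively. Suppose that for all but finitely many
primes~$p$, the sequences
\[
  a,\ f(a),\ f^2(a),\ \ldots
  \qquad\text{and}\qquad
  b,\ g(b),\ g^2(b),\ \ldots
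\]
take the same number of values modulo~$p$. Then there is a polynomial
$\f\in\QQ[z]$ of degree~$1$ such that $g=\f\circ f\circ\f^{-1}$ and
$b=\f(a)$.
\end{theorem}

Local-global questions that compare the orbits of two points modulo almost
all primes are raised in the survey~\cite[\S22]{Survey}. We discuss
earlier work in Section~\ref{sec:history}.

For the general statements, let~$K$ be a number field or the function
field of a curve over an algebraically closed field of
characteristic~$0$. For $f\in K(z)$, $a\in\PP^1(K)$, and a prime~$\gp$
of~$K$, the \emph{orbit length} is
\[
  s_f(a,\gp)=\#\{f^n(a)\bmod\gp : n\ge0\}.
\]
In the function field case it may be infinite. We consider points whose
canonical height $\hhat_f(a)$ is positive. This just means that the orbit
of~$a$ is infinite if~$K$ is a number field~\cite{CallS}, or if~$K$ is a
function field and~$f$ is not isotrivial~\cite{Baker}.

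\begin{theorem}
\label{thm:length}
If~$K$ is a number field, assume the weak $abc$ conjecture. Let
$f,g\in K(z)$ satisfy $\deg f\ge\deg g\ge2$, let $a,b\in\PP^1(K)$ satisfy
$\hhat_f(a)>0$ and $\hhat_g(b)>0$, and let $r\ge0$ be an integer. The
following are equivalent.
\begin{enumerate}
\item[(a)]
$s_g(b,\gp)\le s_f(a,\gp)+r$ for all but finitely many~$\gp$.
\item[(b)]
There is a $\f\in K(z)$ with $\f\circ f=g\circ\f$ and $\f(a)=g^r(b)$.
\end{enumerate}
\end{theorem}

For example, taking $f=g$ and $r=0$, the orbit of~$b$ is at most as long
as that of~$a$ modulo almost every prime precisely when~$b$ is the image
of~$a$ under a map that commutes with~$f$.

\begin{corollary}
\label{cor:equal}
If~$K$ is a number field, assume the weak $abc$ conjecture. Let
$f,g\in K(z)$ have any degrees at least~$2$, and let $a,b\in\PP^1(K)$
satisfy $\hhat_f(a)>0$ and $\hhat_g(b)>0$. Then $s_f(a,\gp)=s_g(b,\gp)$
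for all but finitely many~$\gp$ if and only if there is a
$\f\in\operatorname{PGL}_2(K)$ with $g=\f\circ f\circ\f^{-1}$ and
$b=\f(a)$.
\end{corollary}

One may also translate the question of Erd\H{o}s literally, by comparing
the supports of $f^n(a)-\alpha$ and $g^n(b)-\beta$. Recall that~$\alpha$
is \emph{exceptional} for~$f$ if $f^{-2}(\alpha)=\{\alpha\}$, or
equivalently if its backward orbit is finite.

\begin{theorem}
\label{thm:support}
Let $K,f,g,a,b$ satisfy the hypotheses of Theorem~\ref{thm:length}, and
let $\alpha,\beta\in\PP^1(K)$ with~$\alpha$ not exceptional for~$f$. The
following are equivalent.
\begin{enumerate}
\item[(a)]
There is a finite set of primes~$S$ such that for all large~$n$ and all
$\gp\notin S$,
\[
  f^n(a)\equiv\alpha\pmod{\gp}
  \quad\Longrightarrow\quad
  g^n(b)\equiv\beta\pmod{\gp}.
\]
\item[(b)]
There is a curve in $\PP^1\times\PP^1$, possibly reducible, that contains
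$\bigl(f^n(a),g^n(b)\bigr)$ for all large~$n$ and meets
$\{\alpha\}\times\PP^1$ only at $(\alpha,\beta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\deg f\ge\deg g$ cannot be dropped from
Theorem~\ref{thm:length}, as one sees by taking $g=f^2$ and $b=a$. In
Theorem~\ref{thm:support} we must exclude exceptional points, since~(a) is
vacuous if~$f$ is a polynomial and $\alpha=\infty$. The curve in that
theorem need not be a graph. Thus for $f(z)=z(1+z^3)^2$ and
$g(z)=z(1+z^2)^3$ we have $f^n(4)^3=g^n(8)^2$, so $f^n(4)$ and $g^n(8)$
always have the same support.
\end{remark}

We indicate the difficulty in Theorem~\ref{thm:length}, taking $r=0$.
Write $a_n=f^n(a)$, $b_n=g^n(b)$, and $d=\deg f$. Condition~(a) says that
a prime dividing $a_n-a_m$ with $m<n$ divides $b_n-b_i$ for some $i<n$,
but it gives no information about~$i$. The primes could be spread evenly
over the $n^2$ pairs $(m,i)$. Each $\log\gcd(a_n-a_m,b_n-b_i)$ would then
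have size about $d^n/n$, which is consistent with any upper bound of the
form $\epsilon d^n$. We therefore treat the whole grid of points
$(a_m,b_i)$ at once, and we use~$J$ different values of~$n$
simultaneously. An auxiliary polynomial then gains divisibility in
proportion to~$J$, while its degree grows only in proportion to~$\sqrt J$.
This puts $(a_n,b_n)$ on a curve of degree $O(n)$ and small height, and a
second argument shows that only finitely many such curves occur.

Sections~\ref{sec:notation}--\ref{sec:collision} contain notation and
preliminary estimates. The auxiliary polynomial is constructed in
Section~\ref{sec:aux}, and the theorems are proved in
Sections~\ref{sec:density} and~\ref{sec:invariant}.
Section~\ref{sec:questions} lists some cases that our method does not
reach.

\section{A Brief History of the Support Problem}
\label{sec:history}

Corrales-Rodrig\'a\~nez and Schoof~\cite{CS} treated the multiplicative
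group and elliptic curves over number fields. Abelian varieties were
studied by Khare and Prasad~\cite{KP} and by Larsen~\cite{Larsen}. These
proofs rest on Kummer theory and the Chebotarev density theorem, which
control the divisibility of the order of a point by a fixed integer. No
such description is available for the orbit length under a general
rational function. Corvaja and Noguchi~\cite{CN} considered divisors on
semiabelian varieties, stressing the analogy with the unicity theorems of
Nevanlinna theory, and Campagna and Dill~\cite{CD} considered Hilbert
class polynomials.

In dynamics, lower bounds for $s_f(a,\gp)$ were given
in~\cite{SilPeriods,AG}, and local-global principles for membership of a
point in an orbit were proved in~\cite{SV,BGHKST}. Gratton, Nguyen, and
Tucker~\cite{GNT} used the $abc$ conjecture to produce primitive prime
divisors in orbits, and Ghioca, Nguyen, and Tucker~\cite{GhNT} used it to
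realize prescribed tails and periods modulo primes. Silverman~\cite{SilPD}
obtained primitive divisors in higher dimension from Vojta's conjecture.
We take from~\cite{GNT,SilPD} the device of finding new primes by
comparing a lower bound for the radical of a late term with the heights of
the earlier terms.

Huang~\cite{Huang} bounded the greatest common divisor of $f^n(a)-\alpha$
and $g^n(b)-\beta$, for fixed~$\alpha$ and~$\beta$, under Vojta's
conjecture for blowups of $\PP^1\times\PP^1$. This is the earlier work
closest to Theorem~\ref{thm:support}, whose proof uses no conjecture about
surfaces. The idea of bounding a greatest common divisor by means of a
polynomial that vanishes to high order on a finite set is well known; see
for example~\cite{GFP}, and~\cite{Matsuzawa} for its use along orbits. We
know of no published result like Theorem~\ref{thm:length} for maps that do
not come from algebraic groups, over either kind of field, even under
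Vojta's conjecture.

\section{Orbits, Primes, and Weights}
\label{sec:notation}

The following notation is used in the rest of the paper.

\begin{list}{}{\setlength{\leftmargin}{5em}\setlength{\labelwidth}{4em}
  \setlength{\labelsep}{1em}}
\item[$\deg\gp$]
the logarithm of the order of the residue field of~$\gp$ if~$K$ is a
number field, and~$1$ if~$K$ is a function field.
\item[$\|\cdot\|_v$]
the absolute values of~$K$, normalized so that the product formula holds
and a uniformizer at~$\gp$ has absolute value $\exp(-\deg\gp)$. For a
vector or a polynomial we take the maximum over the coefficients.
\item[$w(\Pcal)$]
the \emph{weight} $\sum_{\gp\in\Pcal}\deg\gp$ of a set of primes.
\item[$d,e$]
the degrees of~$f$ and~$g$, where $d\ge e\ge2$.
\item[$F$]
the map $f\times g$ of $\PP^1\times\PP^1$.
\item[$\tilde f,\tilde g$]
pairs of binary forms over~$K$ that represent~$f$ and~$g$.
\item[$S$]
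a finite set of primes outside which $\tilde f$ and~$\tilde g$ have
integral coefficients and unit resultants.
\item[$a_n$]
the point $f^n(a)$.
\end{list}

Two points are \emph{congruent} modulo~$\gp$ if they have the same
reduction. For $\gp\notin S$ the maps~$f$ and~$g$ respect congruences, so
for $n\ge1$ we have
\begin{equation}
  \label{eqn:length}
  s_f(a,\gp)\le n
  \quad\Longleftrightarrow\quad
  a_n\equiv a_m \pmod{\gp}\quad\text{for some $0\le m<n$.}
\end{equation}

We use weights for primes of a finite extension $L/K$ as well. If~$\Pcal$
is a set of primes of~$L$, then the primes of~$K$ below them have weight
at least $w(\Pcal)/[L:K]$.

\section{Height Functions and the Weak $abc$ Conjecture}
\label{sec:heights}

Let~$h$ be the logarithmic Weil height relative to~$K$, extended
to~$\Kbar$. For a point $z=(u,v)$ of $\PP^1\times\PP^1$ we set
$h(z)=h(u)+h(v)$. The canonical height satisfies $\hhat_f=h+O(1)$ and
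$\hhat_f\circ f=d\hhat_f$, and similarly for~$g$; see~\cite{CallS}.

If $\pi$ and~$\pi'$ are nonconstant maps from an irreducible smooth
projective curve to~$\PP^1$, then~\cite[Chapter~4, \S3]{Lang}
\begin{equation}
  \label{eqn:quasi}
  \frac{h(\pi'(z))}{h(\pi(z))}\longrightarrow\frac{\deg\pi'}{\deg\pi}
  \qquad\text{as $h(\pi(z))\to\infty$.}
\end{equation}

A \emph{form} will mean a nonzero bihomogeneous polynomial $R(X,Y)$ in two
pairs of variables. Its \emph{degree} is the larger of its two partial
degrees, and $h(R)$ is the projective height of its vector of
coefficients. We collect some standard estimates.

\begin{lemma}
\label{lem:heights}
Let $\delta\ge1$, and let $R$ and~$R'$ be forms over~$K$ of degree at
most~$\delta$. The implied constants below depend only on~$K$.
\begin{enumerate}
\item[(a)]
Let~$z$ be a $K$-rational point with $R(z)\ne0$. The primes modulo
which~$z$ is congruent to some $K$-rational zero of~$R$ have weight at
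most $h(R)+\delta h(z)+O(\delta)$.
\item[(b)]
The primes modulo which two distinct points $u,u'\in\PP^1(K)$ are
congruent have weight at most $h(u)+h(u')+O(1)$.
\item[(c)]
Consider a homogeneous linear system in $\nu\ge2$ unknowns over~$K$, or
over~$\Kbar$, in which each equation has height at most~$H$. Its solution
space is spanned by vectors of height at most $\nu H+O(\nu\log\nu)$.
\item[(d)]
Every factor of~$R$ has height at most $h(R)+O(\delta)$. If
$u,v\in\PP^1(\Kbar)$ satisfy $R(u,v)=0$ and $R(u,Y)\ne0$, then
\[
  h(v)\le h(R)+\delta h(u)+O(\delta).
\]
\item[(e)]
If~$R$ and~$R'$ are coprime, then their common zeros have height
$O\bigl(\delta h(R)+\delta h(R')+\delta^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let~$R$ have bidegree $(\delta_1,\delta_2)$ and let $(X,Y)$ be
coordinates for~$z$. The ratio
\[
  \frac{\|R(X,Y)\|_v}{\|R\|_v\|X\|_v^{\delta_1}\|Y\|_v^{\delta_2}}
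\]
is at most~$1$ at every prime and at most $\exp(-\deg\gp)$ at the primes
in question. Its product over the archimedean places is at most
$\exp O(\delta)$. Now apply the product formula. Part~(b) is the same
argument for a linear form in~$X$.

Part~(c) is Cramer's rule. The first assertion of~(d) follows from the
lemmas of Gauss and Gelfond~\cite[\S1.6]{BG}, and so does the second,
because $R(u,Y)$ has height at most $h(R)+\delta h(u)+O(\delta)$ and has a
linear factor of height~$h(v)$.

(e) The first coordinate of a common zero is a root of the resultant
of~$R$ and~$R'$ with respect to~$Y$. This is a nonzero binary form of
degree at most $2\delta^2$ and height at most
$\delta h(R)+\delta h(R')+O(\delta^2)$. (If~$R$ or~$R'$ does not
involve~$Y$, we use it in place of the resultant.) We bound its roots as
in~(d), and argue symmetrically for the second coordinate.
\end{proof}

\begin{conjecture}[Weak $abc$ conjecture]
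\label{conj:abc}
For every finite extension $L/K$ there is a constant~$C_L$ such that every
$u\in L\smallsetminus\{0,1\}$ satisfies
\[
  h(u)\le C_L\bigl(1+w(\Pcal_u)\bigr),
\]
where~$\Pcal_u$ is the set of primes of~$L$ modulo which~$u$ is congruent
to $0$, $1$, or~$\infty$.
\end{conjecture}

For number fields this follows from the usual $abc$ conjecture for~$L$.
For function fields it is a theorem: if~$L$ has genus~$\gamma$, then the
Mason--Stothers inequality~\cite{Mason} says that a nonconstant~$u$ has
degree at most $\#\Pcal_u+2\gamma-2$, while a constant has height~$0$.
\emph{We assume Conjecture~\ref{conj:abc} from now on.} It is used only in
the next section.

\section{Collisions Modulo Primes}
\label{sec:collision}

In what follows, implied constants may depend on the data
$K,f,g,a,b,r,\alpha,\beta,S$. Let
\[
  \Pcal(n,M)=\{\gp\notin S : a_n\equiv a_m\ (\mathrm{mod}\ \gp)
     \text{ for some $0\le m<M$}\}.
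\]

\begin{lemma}
\label{lem:rows}
There is a constant $c_0>0$ such that for all large~$n$ and all integers
$3\le M\le n/2$,
\[
  w\bigl(\Pcal(n,M)\bigr)\ge c_0Md^n.
\]
\end{lemma}

\begin{proof}
Choose $\lfloor M/3\rfloor$ disjoint triples among the distinct points
$a_0,\ldots,a_{M-1}$. For each triple, the linear fractional
transformation~$\sigma$ that sends it to $0,1,\infty$ has height
$O(d^{n/2})$. Hence its primes of bad reduction have weight $O(d^{n/2})$,
and
\[
  h\bigl(\sigma(a_n)\bigr)=d^n\hhat_f(a)+O(d^{n/2}).
\]
Applying Conjecture~\ref{conj:abc} to $\sigma(a_n)$, we find that the
primes outside~$S$ modulo which~$a_n$ is congruent to a member of the
triple have weight at least $cd^n$, with $c>0$ independent of~$n$ and of
the triple.

A prime that is counted for two triples satisfies $a_m\equiv a_{m'}$ for
some $m<m'<n/2$. By Lemma~\ref{lem:heights}(b), such primes have total
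weight $O(n^2d^{n/2})$. Therefore
\[
  w\bigl(\Pcal(n,M)\bigr)\ge\lfloor M/3\rfloor cd^n-O(n^3d^{n/2}).
  \qedhere
\]
\end{proof}

We also need a lower bound for a single target on an arbitrary curve.

\begin{lemma}
\label{lem:target}
Let~$C$ be an irreducible smooth projective curve over~$\Kbar$, let
$\Phi:C\to C$ have degree $q\ge2$, and let $\pi_1,\pi_2:C\to\PP^1$ be
nonconstant. Let $z_t=\Phi^t(z_0)$ be an orbit in $C(\Kbar)$ such that
$h(\pi_1(z_t))\gg q^t$ for large~$t$, and let $z\in C(\Kbar)$ satisfy
$\Phi^{-2}(z)\ne\{z\}$. Then there are a finite extension $L/K$ and a
constant $c>0$ such that for all large~$t$, the primes of~$L$ modulo which
\[
  \pi_1(z_t)\equiv\pi_1(z)\quad\text{and}\quad\pi_2(z_t)\equiv\pi_2(z)
\]
have weight at least $cq^t$.
\end{lemma}

\begin{proof}
We first find an integer~$j$ and a nonconstant map $\psi:C\to\PP^1$ with
\[
  \psi^{-1}\bigl(\{0,1,\infty\}\bigr)\subseteq\Phi^{-j}(z).
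\]
The Riemann--Hurwitz formula shows that~$C$ has genus~$0$ or~$1$. In
genus~$0$, the point~$z$ is not exceptional, so some $\Phi^{-j}(z)$ has at
least three elements~\cite[\S3.7]{ADS}, and we may take~$\psi$ to be an
isomorphism. In genus~$1$, the set $\Phi^{-j}(z)$ becomes a subgroup of
order~$q^j$ when we take one of its points as the origin. It is thus a
union of fibers of $C\to C/\{\pm1\}\cong\PP^1$, and there are at least
three of them if $q^j\ge5$.

Let~$L$ be a field of definition for the curve, the maps, the
points~$z_0$ and~$z$, and the points of $\Phi^{-j}(z)$. Away from finitely
many primes, $C$ has a smooth model to which all of the maps extend as
finite morphisms. At the remaining primes, if $\psi(z_{t-j})$ is congruent
to $0$, $1$, or~$\infty$, then~$z_{t-j}$ is congruent to a point of
$\Phi^{-j}(z)$, so $z_t\equiv z$. Finally $h(\psi(z_{t-j}))\gg q^t$
by~\eqref{eqn:quasi}, and Conjecture~\ref{conj:abc} gives the result.
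\end{proof}

\section{An Auxiliary Curve}
\label{sec:aux}

The next result is unconditional. It says that if many iterates of a point
meet a finite grid modulo many primes, then the point lies on a curve
whose degree is linear in the side length of the grid.

\begin{proposition}
\label{prop:aux}
Suppose that $d=e$. Let $\kappa\ge1$ be an integer and let $c>0$. There
are an integer~$J$ and a constant~$C$ with the following property.

Let $\ell\ge1$ be an integer, let $H\ge1$, and let
$\Acal,\Bcal\subset\PP^1(K)$ be nonempty sets, each having at most~$\ell$
points, all of height at most~$H$. Then there is a form~$P$ over~$K$ of
degree at most $C\ell$ and height at most $C\ell^3H$ that vanishes at
every $K$-rational point~$z$ satisfying the following two conditions.
\begin{enumerate}
\item[(i)]
$h(z)>C\ell^2H$.
\item[(ii)]
There are pairwise disjoint sets $\Qcal_1,\ldots,\Qcal_J$ of primes
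outside~$S$ such that
\[
  w(\Qcal_j)\ge c\,\ell\,d^{\kappa j}h(z)
\]
and such that $F^{\kappa j}(z)$ is congruent to a point of
$\Acal\times\Bcal$ modulo each $\gp\in\Qcal_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let~$J$ be a perfect square with $c\sqrt J\ge2$. The implied constants in
this proof may depend on~$\kappa$ and~$J$, but not on $\ell$, $H$,
$\Acal$, $\Bcal$, or~$z$.

Choose products $A(X)$ and $B(Y)$ of exactly~$\ell$ linear forms over~$K$
whose sets of zeros are~$\Acal$ and~$\Bcal$. We scale them so that each
has a coefficient equal to~$1$. Then $\|A\|_v,\|B\|_v\ge1$ for all~$v$,
and $h(A)$ and $h(B)$ are $O(\ell H)$. For $1\le j\le J$, set
\[
  U_j=A\circ\tilde f^{\kappa j},\qquad
  V_j=B\circ\tilde g^{\kappa j},\qquad
  \mu_j=d^{\kappa(J-j)},
\]
and let
\[
  D=\sqrt J\,\ell\,d^{\kappa J}.
\]
We look for a form~$P$ of bidegree $(D,D)$ that can be written, for
every~$j$, as
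\begin{equation}
  \label{eqn:ideal}
  P=\sum_{s=0}^{\mu_j}U_j^{s}\,V_j^{\mu_j-s}\,P_{j,s},
\end{equation}
where each $P_{j,s}$ is bihomogeneous of the appropriate bidegree.

We count conditions. The forms~$U_j$ and~$V_j$ have degree
$t_j=\ell d^{\kappa j}$, and $\mu_jt_j\le D$. Filter the space of binary
forms of degree~$D$ in~$X$ by divisibility by $U_j^s$, for
$0\le s\le\mu_j$. Each step has codimension~$t_j$ in the preceding one. Do
the same with~$V_j$ in the variables~$Y$, and choose bases adapted to the
two filtrations. The polynomials of the shape~\eqref{eqn:ideal} are
spanned by those products of basis elements whose levels add up to at
least~$\mu_j$. So they form a subspace of codimension
\[
  t_j^2\,\frac{\mu_j(\mu_j+1)}{2}\le\ell^2d^{2\kappa J}=\frac{D^2}{J}.
\]
The ambient space has dimension $(D+1)^2$, so the~$J$ subspaces have a
nonzero element in common.

Now regard the identities~\eqref{eqn:ideal} as a linear system in the
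coefficients of~$P$ and of all the~$P_{j,s}$. There are $O(\ell^2)$
unknowns, and each equation has height $O(\ell H)$. By
Lemma~\ref{lem:heights}(c) there is a solution vector~$\omega$ with
$P\ne0$ and
\[
  h(P)\le h(\omega)=O(\ell^3H).
\]

Let~$z$ satisfy~(ii), let $(X,Y)$ be coordinates for~$z$, and put
\[
  \rho_v=\frac{\|P(X,Y)\|_v}{\|\omega\|_v\|X\|_v^D\|Y\|_v^D}.
\]
Then $\rho_\gp\le1$ for every prime~$\gp$, and the product of the
archimedean~$\rho_v$ is at most $(D+1)^{O(1)}$. Let $\gp\in\Qcal_j$. The
vector $\tilde f^{\kappa j}(X)$ has norm $\|X\|_\gp^{d^{\kappa j}}$, and
the point that it defines is congruent to a zero of~$A$. Hence
\[
  \|U_j(X)\|_\gp\le\exp(-\deg\gp)\,\|A\|_\gp\|X\|_\gp^{t_j},
\]
and likewise for $V_j(Y)$. Substituting into~\eqref{eqn:ideal} gives
\[
  \rho_\gp\le
  \bigl(\exp(-\deg\gp)\,\|A\|_\gp\|B\|_\gp\bigr)^{\mu_j}.
\]
Suppose that $P(z)\ne0$. Since the~$\Qcal_j$ are disjoint, the product
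formula yields
\[
  \sum_{j=1}^J\mu_j\,w(\Qcal_j)\le Dh(z)+O(\ell^3H).
\]
By~(ii), the left side is at least
\[
  cJ\ell d^{\kappa J}h(z)=c\sqrt J\,Dh(z)\ge2Dh(z).
\]
Therefore $h(z)=O(\ell^2H)$, which contradicts~(i) if~$C$ is large enough.
\end{proof}

\section{Orbit Lengths and Zariski Density}
\label{sec:density}

In this section we assume condition~(a) of Theorem~\ref{thm:length}, and
we enlarge~$S$ so that it holds for all $\gp\notin S$. Set
\[
  b_i=g^{i+r}(b)\quad(i\ge-r),
  \qquad
  x_n=(a_n,b_n)\quad(n\ge0),
\]
so that $F(x_n)=x_{n+1}$. By~\eqref{eqn:length} and its analogue for~$g$,
modulo every $\gp\notin S$ we have
\begin{equation}
  \label{eqn:hyp}
  a_n\equiv a_m\text{ for some $m<n$}
  \quad\Longrightarrow\quad
  b_n\equiv b_i\text{ for some $i<n$.}
\end{equation}

\begin{theorem}
\label{thm:nondense}
Under these assumptions we have $d=e$, and the points~$x_n$ are not
Zariski dense in $\PP^1\times\PP^1$.
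\end{theorem}

\begin{proof}
By~\eqref{eqn:hyp} and Lemma~\ref{lem:heights}(b), the set
$\Pcal(n,\lfloor n/2\rfloor)$ has weight $O(ne^n)$. Lemma~\ref{lem:rows}
then gives $e\ge d$, so $e=d$. In particular,
\begin{equation}
  \label{eqn:growth}
  1+h(a_m)\asymp d^m\quad(m\ge0),
  \qquad
  1+h(b_i)\asymp d^i\quad(i\ge-r).
\end{equation}

\medskip\noindent
\emph{Step 1. Each $x_N$ lies on a curve of degree $O(N)$ and small
height.}
Let~$N$ be large and let $N<n\le N+\sqrt N$. For an integer $\kappa\ge1$,
let $\Qcal(N,n)$ be the set of primes
$\gp\in\Pcal(n,\lfloor N/2\rfloor)$ such that
\[
  s_f(a,\gp)>n-\kappa
  \quad\text{and}\quad
  b_n\equiv b_i\text{ for some $i\le N-\sqrt N$.}
\]
By~\eqref{eqn:length} and Lemma~\ref{lem:heights}(b), the primes that
violate the first condition have weight $O(Nd^{n-\kappa})$, with a
constant independent of~$\kappa$. By~\eqref{eqn:hyp}, a prime in
$\Pcal(n,\lfloor N/2\rfloor)$ that violates the second satisfies
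$b_n\equiv b_i$ for some $N-\sqrt N<i<n$, so these primes have weight
$O(\sqrt N\,d^n)$. In view of Lemma~\ref{lem:rows}, we can fix~$\kappa$ so
that
\[
  w\bigl(\Qcal(N,n)\bigr)\ge\tfrac14c_0Nd^n
\]
for all large~$N$. By~\eqref{eqn:growth}, this is at least
$cNd^{n-N}h(x_N)$ for a fixed $c>0$.

Let~$J$ be the integer that Proposition~\ref{prop:aux} attaches
to~$\kappa$ and~$c$. We apply the proposition with $\ell=N$,
$H=O(d^{N-\sqrt N})$, and
\[
  \Acal=\{a_m:m<N/2\},\qquad
  \Bcal=\{b_i:i\le N-\sqrt N\}.
\]
For large~$N$ the point $z=x_N$ satisfies~(i). It satisfies~(ii) with
$\Qcal_j=\Qcal(N,N+\kappa j)$. These sets are disjoint because
\[
  N+\kappa(j-1)<s_f(a,\gp)\le N+\kappa j
  \qquad\text{for $\gp\in\Qcal_j$.}
\]
So~$x_N$ is a zero of a form of degree $O(N)$ and height
$O(N^3d^{N-\sqrt N})$.

\medskip\noindent
\emph{Step 2. The curves form an orbit.}
Call a sequence of forms over~$K$, indexed by the large integers~$N$,
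\emph{small} if the degrees are $O(N)$ and the heights are $O(N^{-2}d^N)$.
By Step~1 and Lemma~\ref{lem:heights}(d), there is a small sequence of
forms~$R_N$, irreducible over~$K$, with $R_N(x_N)=0$. Let~$\delta_N$ be
the degree of~$R_N$ and let~$\Gamma_N$ be the curve that it defines. Both
coordinates of~$x_N$ have height $\gg d^N$, so for large~$N$ the
form~$R_N$ involves both~$X$ and~$Y$. The geometric components
of~$\Gamma_N$ are conjugate over~$K$, so none of them is horizontal or
vertical.

Lemma~\ref{lem:heights}(e) shows that a common zero of coprime $N$th terms
of two small sequences has height $O(d^N/N)$. Consequently,
\begin{equation}
  \label{eqn:divides}
  \text{$(R'_N)$ small and $R'_N(x_N)=0$}
  \ \Longrightarrow\ 
  \text{$R_N\mid R'_N$ for large $N$.}
\end{equation}
This applies to $R'_N=R_{N+1}\bigl(\tilde f(X),\tilde g(Y)\bigr)$, and
gives
\begin{equation}
  \label{eqn:curveorbit}
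  F(\Gamma_N)\subseteq\Gamma_{N+1}\qquad\text{for all large~$N$.}
\end{equation}

\medskip\noindent
\emph{Step 3. We have $h(R_N)=O(\delta_N^3)$.}
Fix a large~$N$, and let $(u,v)\in\Gamma_N(\Kbar)$ with~$u$ preperiodic
for~$f$. By~\eqref{eqn:curveorbit}, the point
$\bigl(f^t(u),g^t(v)\bigr)$ lies on $\Gamma_{N+t}$ for all $t\ge0$. So
Lemma~\ref{lem:heights}(d) gives
\[
  h\bigl(g^t(v)\bigr)\le h(R_{N+t})+O(\delta_{N+t})=o(d^t)
  \qquad\text{as $t\to\infty$.}
\]
Thus $\hhat_g(v)=0=\hhat_f(u)$, and $h(u)+h(v)$ is bounded by a constant
that depends only on~$f$ and~$g$.

The map~$f$ has infinitely many preperiodic points, so the points $(u,v)$
just considered are Zariski dense in~$\Gamma_N$. Since~$R_N$ is squarefree
over~$\Kbar$, it is the only form of its bidegree, up to a scalar, that
vanishes at all of them. Each point imposes a linear equation of height
$O(\delta_N)$ on at most $(\delta_N+1)^2$ unknowns, and the claim follows
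from Lemma~\ref{lem:heights}(c).

\medskip\noindent
\emph{Step 4. The degrees $\delta_N$ are bounded.}
Let $C_0$ and~$C_1$ be large integers, to be chosen independently of~$N$.
Let $\lambda=\lambda_N$ be the least positive integer with
\[
  d^\lambda\ge C_0\delta_N^3,
  \qquad\text{and set}\qquad
  M=C_1\lambda.
\]
Then $M=O(\log N)$ and $d^{M+\lambda}=N^{O(1)}$. In the rest of this step,
terms written as $N^{O(1)}$ may depend on $C_0$ and~$C_1$, but the other
implied constants do not.

Suppose that $(a_m,b_i)\in\Gamma_N$. Step~3, Lemma~\ref{lem:heights}(d),
and~\eqref{eqn:growth} give $d^i=O(\delta_N^3d^m)$, and by symmetry
$d^m=O(\delta_N^3d^i)$. So if~$C_0$ is large, then $|i-m|\le\lambda$. In
other words, the points $(a_m,b_i)\in\Gamma_N$ with $m<M$ lie in the band
\[
  \Omega_\lambda=
  \bigl\{(a_m,b_i):0\le m<M,\ i\ge-r,\ |i-m|\le\lambda\bigr\}.
\]
This set has at most $3M\lambda$ elements. By Lemma~\ref{lem:heights}(c)
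there is a form~$Q_\lambda$ over~$K$, depending only on~$\lambda$, that
vanishes on~$\Omega_\lambda$ and satisfies
\[
  \deg Q_\lambda\le\sqrt{3M\lambda}=M\sqrt{3/C_1},
  \qquad
  h(Q_\lambda)\le N^{O(1)}.
\]

We claim that $Q_\lambda(x_N)=0$ for large~$N$. Suppose not.
By~\eqref{eqn:hyp}, modulo each $\gp\in\Pcal(N,M)$ we have
$x_N\equiv(a_m,b_i)$ for some $m<M$ and $i<N$. We divide these primes into
three classes.

If $i>N-\lambda$, we use the congruence $b_N\equiv b_i$. By
Lemma~\ref{lem:heights}(b), these primes have weight
\[
  O(\lambda d^N)=O(Md^N/C_1).
\]

If $i\le N-\lambda$ and $(a_m,b_i)\notin\Gamma_N$, we apply
Lemma~\ref{lem:heights}(a) to the form~$R_N$ and the point $(a_m,b_i)$,
which is congruent to the zero~$x_N$. Each pair $(m,i)$ contributes
$O\bigl(\delta_N^3(d^m+d^i)\bigr)$, so the total weight is at most
\[
  O(M\delta_N^3d^{N-\lambda})+N^{O(1)}\le O(Md^N/C_0)+N^{O(1)}.
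\]

In the remaining case $(a_m,b_i)$ lies on~$\Gamma_N$, so it is a zero
of~$Q_\lambda$. We apply Lemma~\ref{lem:heights}(a) to the
form~$Q_\lambda$ and the point~$x_N$, and obtain total weight at most
\[
  O\bigl(Md^N/\sqrt{C_1}\bigr)+N^{O(1)}.
\]

If $C_0$ and~$C_1$ are large enough, then for all large~$N$ the three
weights add up to less than $c_0Md^N$. This contradicts
Lemma~\ref{lem:rows} and proves the claim.

The sequence $(Q_{\lambda_N})$ is small, so~\eqref{eqn:divides} shows
that~$R_N$ divides~$Q_{\lambda_N}$. Hence
\[
  \delta_N\le\sqrt{3C_1}\,\lambda_N
  \le\sqrt{3C_1}\,\bigl(1+\log_d(C_0\delta_N^3)\bigr).
\]
It follows that~$\delta_N$, and with it~$\lambda_N$, is bounded. So
finitely many forms~$Q_\lambda$ account for all of the points~$x_N$
with~$N$ large, which proves Theorem~\ref{thm:nondense}.
\end{proof}

\section{Invariant Curves and the Main Theorems}
\label{sec:invariant}

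We first describe an orbit that is not dense. Suppose that $d=e$, that
both coordinates of~$x_0$ have positive canonical height, and that the
Zariski closure~$Z$ over~$\Kbar$ of the points $x_n=(a_n,b_n)=F^n(x_0)$ is
not all of $\PP^1\times\PP^1$. Then~$Z$ has dimension~$1$. The map~$F$ is
finite and $Z=\{x_0\}\cup F(Z)$, so~$F$ permutes the irreducible curves
in~$Z$.

Let~$\Gamma$ be one of these curves, and choose $k\ge1$ with
$F^k(\Gamma)=\Gamma$. Let~$C$ be the normalization of~$\Gamma$, let
$\Phi:C\to C$ be induced by~$F^k$, and let $\pi_1,\pi_2:C\to\PP^1$ be the
projections. They are nonconstant, because~$\Gamma$ contains infinitely
many~$x_n$. We have
\[
  \pi_1\circ\Phi=f^k\circ\pi_1,\qquad
  \pi_2\circ\Phi=g^k\circ\pi_2,\qquad
  \deg\Phi=d^k.
\]

\begin{lemma}
\label{lem:invariant}
Let $(u,v)\in\Gamma(\Kbar)$.
\begin{enumerate}
\item[(a)]
If $\hhat_f(u)>0$, then
$\hhat_g(v)/\hhat_f(u)=\hhat_g(b_0)/\hhat_f(a_0)$.
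\item[(b)]
If~$u$ is not exceptional for~$f$, then there are a finite extension $L/K$
and a constant $c>0$ such that for infinitely many~$n$, the primes of~$L$
modulo which $x_n\equiv(u,v)$ have weight at least~$cd^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z\in C$ above $(u,v)$, and choose $z_0\in C$ above some
point~$x_{n_0}$ of the orbit.

(a) Applying~\eqref{eqn:quasi} to the points $\Phi^t(z)$ gives
$\hhat_g(v)/\hhat_f(u)=\deg\pi_2/\deg\pi_1$. The same holds for~$x_{n_0}$,
and the ratio of the canonical heights of the coordinates of~$x_n$ does
not depend on~$n$.

(b) Suppose that $\Phi^{-2}(z)=\{z\}$. Comparing ramification indices
at~$z$ in $\pi_1\circ\Phi^2=f^{2k}\circ\pi_1$, we find that~$u$ is a
totally ramified fixed point of~$f^{2k}$. Then~$u$ is exceptional,
contrary to assumption. So Lemma~\ref{lem:target} applies, and it gives
the assertion for $n=n_0+kt$ with~$t$ large.
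\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Assume~(b). For all but finitely many~$\gp$, the reduction of~$\f$ maps
the orbit of~$a$ modulo~$\gp$ onto the orbit of $g^r(b)$ modulo~$\gp$.
This gives~(a).

Now assume~(a), and use the notation of Section~\ref{sec:density}. By
Theorem~\ref{thm:nondense} there is a curve~$\Gamma$ as above. Fix
$m\ge0$, and let $(a_m,v)$ be any point of~$\Gamma$ with first
coordinate~$a_m$. We claim that $v=b_m$.

Lemma~\ref{lem:invariant}(a) gives $\hhat_g(v)=\hhat_g(b_m)>0$. So~$v$ is
not periodic, and $v\ne b_i$ for $i\ne m$. Suppose that also $v\ne b_m$.
The point~$a_m$ has positive canonical height, so it is not exceptional.
Take~$L$ and a large~$n$ as in Lemma~\ref{lem:invariant}(b), and consider
a prime of~$L$, not above~$S$, modulo which
\[
  a_n\equiv a_m\quad\text{and}\quad b_n\equiv v.
\]
By~\eqref{eqn:hyp} there is an $i<n$ with $b_n\equiv b_i$, and then
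\[
  b_i\equiv v\quad\text{and}\quad g^{n-i}(v)\equiv v.
\]
Each of these is a congruence between distinct points. We use the first if
$i\le n/2$ and the second if $i>n/2$ (compare the treatment of imprimitive
divisors in~\cite{GNT}). Lemma~\ref{lem:heights}(b), applied over~$L$,
shows that all such primes together have weight $O(d^{n/2})$. This
contradicts the lower bound $cd^n$ and proves the claim.

Thus for every $m\ge0$, the fiber of~$\Gamma$ over~$a_m$ is the single
point $(a_m,b_m)$. In characteristic~$0$, all but finitely many fibers
have $\deg\pi_1$ points, so~$\pi_1$ is an isomorphism. The rational
function $\f=\pi_2\circ\pi_1^{-1}$ satisfies $\f(a_m)=b_m$ for all
$m\ge0$, and in particular $\f(a)=g^r(b)$. It takes $K$-rational values at
infinitely many $K$-rational points, so it is defined over~$K$. Finally,
$\f\circ f$ and $g\circ\f$ agree at every~$a_m$, so they are equal.
\end{proof}

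\begin{proof}[Proof of Corollary~\ref{cor:equal} and
Theorem~\ref{thm:overZ}]
Conjugate pairs have equal orbit lengths at all but finitely many primes.
Conversely, suppose that the lengths are equal, and say $\deg f\ge\deg g$.
Theorem~\ref{thm:length} with $r=0$ gives a map~$\f$ with
$\f\circ f=g\circ\f$ and $\f(a)=b$. It is nonconstant, so $\deg f=\deg g$.
We may therefore exchange the two pairs and obtain a map~$\f'$ in the
opposite direction. The composition $\f'\circ\f$ fixes the infinite orbit
of~$a$ pointwise, so it is the identity, and $\deg\f=1$.

In the setting of Theorem~\ref{thm:overZ}, the integers $f^n(a)$ and
$g^n(b)=\f\bigl(f^n(a)\bigr)$ tend to infinity in absolute value. Hence
$\f(\infty)=\infty$, and~$\f$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Here we write $b_n=g^n(b)$ and $x_n=(a_n,b_n)$.

Assume~(b), and let~$R$ be an equation for the curve. Then $R(\alpha,Y)$
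is a nonzero constant times a power of the linear form that vanishes
at~$\beta$. This remains true modulo all but finitely many primes of a
field of definition, which gives~(a).

Now assume~(a), with~$S$ enlarged to be as in Section~\ref{sec:notation}.
Choose~$n_1$ so that $a_n\ne\alpha$ and $b_n\ne\beta$ for all $n\ge n_1$.
Apply Lemma~\ref{lem:target} with $C=\PP^1$, $\Phi=f$, $z_0=a$,
$z=\alpha$, and $\pi_1=\pi_2$ the identity. It shows that the primes
$\gp\notin S$ with $a_n\equiv\alpha$ have weight $\gg d^n$ for large~$n$.
By~(a) and Lemma~\ref{lem:heights}(b), they also have weight $O(e^n)$.
Hence $d=e$.

Let $\Qcal(n)$ be the set of these primes for which
$a_m\not\equiv\alpha$ for all $n_1\le m\le n-\kappa$. The primes that we
have discarded have weight at most
\[
  \sum_{m=n_1}^{n-\kappa}\bigl(h(a_m)+O(1)\bigr)=O(d^{n-\kappa}).
\]
So we can fix~$\kappa$ such that $w(\Qcal(n))\gg d^n$ for large~$n$. For
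large~$N$, the sets $\Qcal(N+\kappa j)$ with $j\ge1$ are pairwise
disjoint. We apply Proposition~\ref{prop:aux} with $\ell=1$,
$\Acal=\{\alpha\}$, and $\Bcal=\{\beta\}$. It gives a single form that
vanishes at~$x_N$ for all large~$N$, so the orbit is not Zariski dense.

Let~$\Gamma$ be any irreducible curve in its closure, and let
$(\alpha,v)\in\Gamma$. By Lemma~\ref{lem:invariant}(b) and~(a), there are
sets of primes of arbitrarily large weight modulo which $v\equiv\beta$.
Hence $v=\beta$. The union of the curves~$\Gamma$ therefore
satisfies~(b).
\end{proof}

\section{Unequal Degrees and Periods}
\label{sec:questions}

The proof of Theorem~\ref{thm:length} depends on the fact that the primes
with $s_f(a,\gp)\le n$ make up a positive proportion, by weight, of the
primes with $s_g(b,\gp)\le n+r$. If $\deg g>\deg f$, then this proportion
is exponentially small, and we are unable to draw any conclusion from a
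one-sided inequality.

\begin{question}
Suppose that $\deg g>\deg f\ge2$, that~$a$ and~$b$ have positive canonical
height, and that $s_g(b,\gp)\le s_f(a,\gp)$ for all but finitely
many~$\gp$. Must there be an integer $k\ge2$ and a rational function~$\f$
with $\f\circ f^k=g\circ\f$ and $\f(a)=b$?
\end{question}

One could also record only the length of the cycle that the orbit
eventually enters. A prime at which~$a_n$ is fixed then tells us that the
orbit of~$b$ reaches a fixed point, but not when it does so, and height
estimates no longer apply.

\begin{question}
Over a number field, suppose that two infinite orbits have the same
eventual period modulo all but finitely many primes. Must the two maps be
related by a semiconjugacy?
\end{question}

\end{document}
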